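# Recovering a reaction coefficient from one observed component, without positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofol, Gaitan and Ramoul recover a coefficient of a 2×2 reaction–diffusion system from one snapshot and a local observation of one component. As is usual in the Bukhgeim–Klibanov method, the solution must be bounded away from zero at the snapshot time. We remove this hypothesis. In every dimension, a bounded measurable coefficient is determined as soon as the snapshot is not identically zero. The same holds for the scalar heat equation with a potential. We also prove Lipschitz stability when the snapshot has simple zeros, and show that in the original norms the optimal Hölder exponent is then 1/3.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and connected, $\omega\subset\Omega$ open and nonempty, and $I$ a bounded open interval. We translate time so that the snapshot is taken at the interior time $0\in I$. All coefficients are real and independent of $t$. Let $w=(u,v)$ solve

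$$\partial_tu=\Delta u+au+bv,\qquad \partial_tv=\Delta v+cu+dv\qquad\text{in }\Omega\times I, \tag{1}$$

and let $\tilde w=(\tilde u,\tilde v)$ solve (1) with $\tilde b$ in place of $b$. Then $W=(U,V)=w-\tilde w$ and $\gamma=b-\tilde b$ satisfy

$$\partial_tU=\Delta U+aU+bV+\gamma\tilde v,\qquad \partial_tV=\Delta V+cU+dV. \tag{2}$$

For these solutions a subscript $k$ denotes $\partial_t^k$ at $t=0$; for example $\tilde v_k=\partial_t^k\tilde v(\cdot,0)$. Unlabelled norms are $L^2$ norms in $x$.

### Known results

The main theorem of [CGR] states that, for $n\le3$ and equal Dirichlet data,

$$\|\gamma\|\le C\mathcal D,\qquad \mathcal D:=\|\partial_tV\|_{L^2(\omega\times I)}+\|\Delta U_0\|+\|W_0\|. \tag{3}$$

It assumes $c\ge c_0>0$, together with sign conditions on the coefficients and data whose purpose is to give

$$\inf_\Omega|\tilde v_0|>0. \tag{4}$$

The extensions to several coefficients and to nonlinear systems [BCGY, CGRY] keep a nondegeneracy condition of this kind, as do the scalar results [BK, IY1]. The recent work [LYC] reduces the data for an additive source, where the factor corresponding to $\tilde v$ is $1$.

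Imanuvilov and Yamamoto [IY3] point out that uniqueness for a snapshot with zeros is an open problem, even for a scalar equation. They solve it for $n=1$, $C^1$ potentials and finitely many simple zeros. In higher dimensions they prove uniqueness in a subdomain where the snapshot is positive [IY2]. These two papers treat snapshots at an endpoint of $I$, which we do not. I know of no earlier result that crosses the zero set for $n\ge2$, or that allows zeros of arbitrary order.

### New results

**Theorem 1.** Let $n\ge1$ and $a,b,\tilde b,d\in L^\infty(\Omega)$, and let $c\in C^{1,1}_{\rm loc}(\Omega)$ have no zeros. Let $w,\tilde w\in L^2_{\rm loc}(\Omega\times I)^2$ be solutions as above, with $\tilde w_0\not\equiv0$. If

$$W_0=0\ \text{ in }\Omega,\qquad \partial_tV=0\ \text{ in }\omega\times I,$$

then $\gamma=0$ a.e. and $W=0$. The same holds for any solution $W$ of (2) with an arbitrary $\gamma\in L^\infty(\Omega)$.

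There is no sign condition, no boundary condition, and no condition on the zeros of the snapshot.

**Theorem 2.** Let $q,\tilde q\in L^\infty(\Omega)$, and let $u,\tilde u\in L^2_{\rm loc}$ solve $\partial_tu=\Delta u+qu$ and $\partial_t\tilde u=\Delta\tilde u+\tilde q\tilde u$ in $\Omega\times I$. If $u(\cdot,0)=\tilde u(\cdot,0)\not\equiv0$ and $u=\tilde u$ in $\omega\times I$, then $q=\tilde q$ a.e.

For stability we use the following hypotheses.

**(H)** $\Omega$ is bounded and $C^2$. The coefficients and $\tilde v,\partial_t\tilde v,\partial_t^2\tilde v$ are bounded by $M$. Moreover $c\ge c_0>0$ in $\omega$, and $W\in L^2(I;H^1_0(\Omega))^2$.

**(S)** $\tilde v_0\in C^1(\overline\Omega)$, and $\nabla\tilde v_0\ne0$ at each zero of $\tilde v_0$ in $\overline\Omega$. At each zero on $\partial\Omega$, either the tangential gradient is nonzero or $\tilde v_0$ vanishes on $\partial\Omega$ nearby.

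Condition (S) allows changes of sign. By Hopf's lemma it also covers positive solutions of cooperative systems with zero Dirichlet data, for which (4) always fails. Put

$$\mathcal D_0=\|V\|_{L^2(\omega\times I)},\qquad E=\Delta U_0+aU_0+bV_0,$$

so that $\mathcal D_0+\|E\|\le C\mathcal D$.

**Theorem 3.** Assume (H). The constants below may depend on the reference solution, but not on $b$ or $w$.

(a) Under (S),

$$\|\gamma\|\le C\big(\mathcal D_0+\|E\|_{H^1}\big)\qquad\text{and}\qquad\|\gamma\|\le C\big(\mathcal D_0+\|E\|^{1/3}\big).$$

Under (4), $\|\gamma\|\le C(\mathcal D_0+\|E\|)$.

(b) Suppose (S) holds, $\tilde v_0$ has a zero in $\overline\Omega$, and $\|\tilde b\|_\infty<M$. Then there is a sequence of pairs $(b,w)$ satisfying (H) with $\gamma\neq0$, $\mathcal D\to0$ and $\|\gamma\|\ge C^{-1}\mathcal D^{1/3}$.

(c) Suppose, instead of (S), that $c$ and $\tilde w$ are as in Theorem 1. Then for every $\varepsilon>0$,

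$$\|\gamma\|_{H^{-1}}\le\varepsilon\|\gamma\|_\infty+C_\varepsilon(\mathcal D_0+\|W_0\|).$$

If $a,b$ range over a bounded set of Lipschitz functions, then $\|E\|_{H^1}\le C\|W_0\|_{H^3}$. If the snapshots agree, then $E=0$ and no regularity is needed. Part (c) gives Lipschitz stability for $\gamma$ in any finite-dimensional subspace of $L^\infty$, whatever the zero set.

Compared with [CGR], Theorem 1 requires regularity of the known coefficient $c$, and Theorem 3 requires slightly more regularity of $\partial\Omega$ and of $\tilde v$ in time. The constant $C_\varepsilon$ is not explicit.

### The remaining hypotheses of Theorem 1

The zero solution shows that $\tilde w_0\not\equiv0$ cannot be dropped. For zero Dirichlet data, backward uniqueness shows that this condition only says that the initial state is nonzero.

It is not enough that $c\ne0$ in $\omega$. Take $a=\tilde b=d=0$, $\tilde u=1$, $\tilde v\in C_c^\infty(\Omega)$ and $c=-\Delta\tilde v$. Then $b$ can be changed freely outside $\operatorname{supp}\tilde v$.

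The snapshot of $u$ cannot be dropped either. Take $n=1$, $a=d=0$, $c=1$ and

$$v=-x^4+t(1-6x^2+\psi(x)),\qquad u=\partial_tv-\partial_x^2v,\qquad b=2\psi''/x^4.$$

Then (1) reduces to $x^4\psi''''=2(1-6x^2+\psi)\psi''$. Besides $\psi=0$, this equation has a smooth solution near $0$ with $\psi=0$ for $x\le0$ and $\psi''=xe^{-\sqrt2/x}y(x)$ for $x>0$. Here $y$ is obtained, by contraction on a short interval, from

$$y(x)=1+\tfrac1{\sqrt2}\int_0^x\big(1-e^{2\sqrt2(1/x-1/\xi)}\big)\big(\xi^{-2}\psi(\xi)-6\big)y(\xi)\,d\xi .$$

The two solutions of (1) agree for $x<0$ and have the same $v(\cdot,0)$, but different $b$.

### Method

We differentiate in time as in [BK] and examine the boundary of the region where $W=0$. Near a well-chosen point, either the problem is nondegenerate or this boundary is a hypersurface on which $\tilde w$ vanishes to constant order (§2). This step adapts arguments on nodal sets from [CF, H1].

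In the second case, eliminating $\gamma$ produces critically singular coefficients. An explicit computation shows that the model problem has no admissible indicial root (§3). A blow-up argument in the style of [S] then gives vanishing to infinite order (§4), and a singular Carleman estimate crosses the hypersurface (§5). The use of indicial roots and singular weights follows the pattern of uniqueness theorems for Fuchsian operators [BG, M].

## 2. Local structure

Sections 2–5 prove Theorem 1, for arbitrary $\gamma\in L^\infty$. Since the coefficients do not depend on $t$, interior regularity applies to every time derivative. Thus $\tilde w,W\in C^\infty(I;W^{2,p}_{\rm loc}(\Omega))$ for all $p<\infty$. We use two known facts.

**Fact A** ([EF]; for vector functions, [ESS, §4]). Let $z\in W^{2,1}_2(B\times(t_1,t_2))$, where $B$ is a ball centred at $y$. Suppose $|\partial_tz-\Delta z|\le C|z|$ and $|z|\le C_N(|x-y|+|t-t_2|^{1/2})^N$ for all $N$. Then $z(\cdot,t_2)=0$ in $B$.

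**Fact B** (pointwise Schauder estimate; see [CF, H2]). Let $\sigma>0$ be a non-integer. Suppose $|g|\le A$ and $|\Delta g|\le A|x|^{\max(\sigma-2,0)}$ in $B(0,r_0)$. Then there is a harmonic polynomial $H$ of degree less than $\sigma$, with coefficients bounded by $CA$, such that $|g-H|\le CA|x|^\sigma$. Here $C=C(n,\sigma,r_0)$.

### Expansion of the reference solution

Put $X_j=(\tilde u_{j-1},\tilde v_j)$ for $j\ge0$, with $\tilde u_{-1}=0$. For integers $m\ge0$ define

$$S_m=\{y\in\Omega:\ X_j(x)=O(|x-y|^{m-2j-1/2})\text{ as }x\to y,\text{ for all }j\}.$$

Thus $\Omega=S_0\supset S_1\supset\cdots$.

The intersection of these sets is empty. Indeed, if $y$ lies in all of them, Taylor's formula in $t$ and Fact A give $\tilde w_0=0$ on every ball $B\Subset\Omega$ centred at $y$. By the equation, all $\tilde w_k$ vanish on $B$, so $B\subset\bigcap S_m$. A chain of balls then gives $\tilde w_0\equiv0$, which is excluded. We call the largest $m$ with $y\in S_m$ the *order* of $y$.

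**Lemma 4.** For $y\in S_m$ there are homogeneous polynomials $Q^y_{j-1},P^y_j$ of degree $m-2j$ (zero if $m<2j$) such that

$$|X_j(x)-(Q^y_{j-1},P^y_j)(x-y)|\le C|x-y|^{m-2j+1/2}. \tag{5}$$

For fixed $m,j$, the constant and the coefficients are bounded locally uniformly in $y\in S_m$. Moreover,

$$P_k^y=\Delta^kP_0^y+k\Delta^{k-1}(P_1^y-\Delta P_0^y)\qquad(k\ge1), \tag{6}$$

and $y\in S_{m+1}$ if and only if $P^y:=(P_0^y,P_1^y)=0$.

*Proof.* We use induction on $m$. The bounds defining $S_m$ are locally uniform in $y$: this is trivial for $m=0$, and otherwise follows from the previous step.

For fixed $m$ we use downward induction on $j$. The case $2j>m$ is trivial. If (5) holds for $j+1$, the equations and the Lipschitz continuity of $c$ give

$$\Delta\tilde v_j=(P^y_{j+1}-c(y)Q^y_j)(x-y)+O(|x-y|^{m-2j-3/2}),$$
$$\Delta\tilde u_{j-1}=Q^y_j(x-y)+O(|x-y|^{m-2j-3/2})\qquad(j\ge1).$$

Subtract homogeneous polynomials whose Laplacians are the displayed polynomials, and apply Fact B with $\sigma=m-2j+\frac12$. Since $y\in S_m$, the harmonic polynomials have no terms of degree below $m-2j$. This proves (5), together with

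$$P^y_{k+1}=\Delta P^y_k+c(y)Q^y_k,\qquad Q^y_{k+1}=\Delta Q^y_k\qquad(k\ge0).$$

These relations give (6). Since $c(y)\neq0$, they also show that all the polynomials vanish if $P^y=0$. ∎

At each $y\in\Omega$, (5) shows that $\tilde v_0$ or $\tilde v_1$ is nonzero on a truncated open cone with vertex $y$. Hence $\{\tilde v_0=\tilde v_1=0\}$ has no density point, and so has measure zero.

### The interface

Let $G$ be the largest open subset of $\Omega$ with $W=0$ on $G\times I$. The data give $V=0$ on $\omega\times I$, and then $U=0$ there by (2). So $\omega\subset G$. Also $\gamma\tilde v=0$ on $G\times I$, so $\gamma=0$ a.e. in $G$.

It therefore suffices to prove $G=\Omega$. **Assume instead that $\Sigma:=\Omega\cap\partial G$ is nonempty.** Let $\mu$ be the least order of a point of $\Sigma$. Put $K=\lfloor\mu/2\rfloor$ and write $x=(x',x_n)$.

**Lemma 5.** After a rigid motion and a parabolic dilation, $0\in\Sigma$, every $x\notin G$ near $0$ satisfies $x_n\ge-|x'|^2/2$, and one of the following holds.

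*Case I.* $\tilde v_0(0)\ne0$ or $\tilde v_1(0)\neq0$.

*Case II.* $\mu\ge1$, and near $0$ we have $G=\{x_n<h(x')\}$. Here $h(0)=0$, and the Lipschitz constant of $h$ on $\{|x'|<\delta\}$ tends to $0$ with $\delta$. Put $r(x)=x_n-h(x')$ and $D=\{r>0\}$. Then

$$\tilde v_k(x)=R_k(r)+o(r^{\mu-2k})\qquad\text{as }x\to0\text{ in }D, \tag{7}$$

where $R_k(r)=\lambda(k)\,r^{\mu-2k}/(\mu-2k)!$ for $k\le K$ and $R_k=0$ for $k>K$. The function $\lambda$ is real and affine, and $(R_0,R_1)\ne0$.

*Proof.* Use Lemma 4 with $m=\mu$. Let $y,y'\in\Sigma$ be distinct and put $e=(y'-y)/|y'-y|$. Comparing the expansions at $y$ and $y'$ at the point $y'+|y'-y|\xi$ gives

$$\sup_{|\xi|\le1}|P^y(\xi+e)-P^{y'}(\xi)|\le C|y'-y|^{1/2}. \tag{8}$$

The top-degree terms show that $y\mapsto P^y$ is continuous on $\Sigma$. So the points of order $\mu$ form a nonempty relatively open subset of $\Sigma$.

Take a point of $G$ very close to one of these points. The largest ball about it contained in $G$ touches $\Sigma$ at a point of order $\mu$. We normalise so that the touching point is $0$ and the ball is $B(-2e_n,2)$. This gives the first assertion.

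Let $\Pi=\{e:\partial_eP^0=0\}$. If $\Pi=\mathbb R^n$, then $P^0$ is a nonzero constant vector and we are in Case I.

Suppose $\Pi\ne\mathbb R^n$. By (8), any limit $e$ of secant directions of $\Sigma$ as $y,y'\to0$ satisfies $P^0(\cdot+e)=P^0$, so it lies in $\Pi$. Consequently, near $0$, $\Sigma$ is contained in the graph of a map $h:\Pi\to\Pi^\perp$. Its Lipschitz constant is as small as we like if the neighbourhood is small.

Let $\mathcal C$ be a small cylinder about $0$, the product of balls of equal radius in $\Pi$ and $\Pi^\perp$. Then $\mathcal C\setminus\Sigma$ is the disjoint union of the open sets $\mathcal C\cap G$ and $\mathcal C\setminus\overline G$. Both are nonempty: if the second were empty, continuity of $W$ would give $0\in G$. So $\Sigma$ disconnects $\mathcal C$.

If $\dim\Pi\le n-2$, the complement of the graph is connected and dense in $\mathcal C$, which is impossible. Hence $\Pi$ is a hyperplane. Moreover $\Sigma\cap\mathcal C$ is the whole graph, since an omitted point would join its two sides. The touching ball forces $\Pi=e_n^\perp$, with $G$ on the lower side.

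Thus $P^0$ depends only on $x_n$, and (6) gives $P_k^0=R_k(x_n)$. Finally, (7) follows from (5) at $y=(x',h(x'))$ and the continuity of $P^y$. ∎

In Case I we put $r\equiv1$ and let $D$ be a neighbourhood of $0$.

### Equations at the snapshot time

Put $Y_j=(U_{j-1},V_j)$. Since $W_0=0$, equation (2) gives $V_1=0$, so $Y_1=0$. For $j\ge1$,

$$\Delta U_{j-1}=U_j-\gamma\tilde v_{j-1}-aU_{j-1}-bV_{j-1},\qquad \Delta V_j=V_{j+1}-cU_j-dV_j. \tag{9}$$

For $j=1$ these say $\gamma\tilde v_0=U_1=V_2/c$. Substituting $U_1=V_2/c$ into the equations for $j=2$, and using $c\in C^{1,1}_{\rm loc}$, we get

$$\gamma\tilde v_1=2U_2-V_3/c+O(|Y_2|+|\nabla Y_2|).$$

In both cases of Lemma 5 we have $|\tilde v_0|+r^2|\tilde v_1|\ge C^{-1}r^\mu$ and $|\tilde v_k|\le C_kr^{\mu-2k}$ in $D$ near $0$. Therefore

$$r^\mu|\gamma|\le C\big(|Y_2|+r|\nabla Y_2|+r^2|Y_3|\big), \tag{10}$$

$$|\Delta Y_j|\le C_j\big(|Y_{j+1}|+|Y_j|+|Y_{j-1}|+r^{\mu+2-2j}|\gamma|\big)\qquad(j\ge2). \tag{11}$$

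## 3. The model problem

In this section $\mu\ge2$. For $\operatorname{Re}z>0$ and a polynomial $p$, put

$$q_i=\frac{\Gamma(z+i)}{i!},\qquad \Lambda(p)=\sum_{0\le i\le\mu,\ i\equiv\mu\ (\mathrm{mod}\ 2)}p(i)\,q_i .$$

**Lemma 6.** If $\operatorname{Re}z>0$ and $p$ is a nonzero real affine function, then $\Lambda(p(i))$ and $\Lambda(i\,p(i))$ are not both zero.

*Proof.* Consider

$$p_1(i)=(z+i)(z+i+1)-i(i-1),$$
$$p_2(i)=(i-\mu)(z+i)(z+i+1)-(i-\mu-2)\,i(i-1).$$

These have degrees at most $1$ and $2$ in $i$. Since $(z+i)(z+i+1)q_i=(i+2)(i+1)q_{i+2}$, both sums telescope:

$$\Lambda(p_1)=(\mu+2)(\mu+1)q_{\mu+2}\ne0,\qquad\Lambda(p_2)=0.$$

Suppose $\Lambda(p)=\Lambda(ip)=0$. Since $\Lambda(p_1)\neq0$, $p$ is not constant, so we may take $p(i)=i-\kappa$ with $\kappa$ real. Then $\Lambda(f)=f(\kappa)\Lambda(1)$ whenever $\deg f\le2$. Taking $f=p_1$ gives $\Lambda(1)\ne0$, and taking $f=p_2$ gives $p_2(\kappa)=0$.

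If $z$ is real, all $q_i$ are positive and the sum has at least two terms. Then $\Lambda(p^2)>0$, a contradiction.

Suppose $z$ is not real. Since $p_2(\mu)=2\mu(\mu-1)\ne0$, we have $\kappa\neq\mu$. So $p_2(\kappa)=0$ implies that

$$(z+\kappa)(z+\kappa+1)=(z+\kappa+\tfrac12)^2-\tfrac14$$

is real. Hence $\kappa=-\frac12-\operatorname{Re}z<0$, and this product is negative. Both $(\kappa-\mu)(z+\kappa)(z+\kappa+1)$ and $-(\kappa-\mu-2)\kappa(\kappa-1)$ are then positive. So $p_2(\kappa)>0$, a contradiction. ∎

**Lemma 7.** Let $c_*\ne0$ and let $R_k$ be as in Lemma 5. In the strip $0<x_n<2$, let $\gamma\in L^\infty_{\rm loc}$ and $Y_j=(U_{j-1},V_j)\in C^1$ satisfy $Y_1=Y_{K+2}=0$ and

$$\Delta U_{j-1}=U_j-\gamma R_{j-1}(x_n),\qquad\Delta V_j=V_{j+1}-c_*U_j\qquad(1\le j\le K+1). \tag{12}$$

Suppose that the vector

$$Z=\big(x_n^{2j-4-\mu}Y_j,\ x_n^{2j-3-\mu}\partial_nY_j\big)_{j=2}^{K+1}$$

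satisfies $|Z|\le Cx_n^{-1/2}$. Then $Z=0$.

*Proof.* As in §2, (12) implies $\gamma R_0=U_1$ and $\gamma R_1=2U_2-V_3/c_*$. One of these identities gives $\gamma=\ell(Z)$ for a constant linear form $\ell$. After this substitution, the equations with $j=1$ and with $j\ge2$ become, respectively,

$$\mathsf CZ=0,\qquad x_n\partial_nZ=\mathsf AZ+x_n^2\,\mathsf B\,\Delta_{x'}Z,$$

with constant matrices $\mathsf A,\mathsf B,\mathsf C$.

*Step 1: $\ker\mathsf C$ contains no eigenvector of $\mathsf A$ whose eigenvalue has real part greater than $-1$.*

Let $\mathsf CZ_*=0$ and $\mathsf AZ_*=(z-1)Z_*$ with $\operatorname{Re}z>0$. Then $x_n^{z-1}Z_*$ gives a complex solution of (12) with $\gamma=\ell(Z_*)x_n^{z-1}$. For $2\le j\le K+1$, $Y_j$ is a multiple of $x_n^{z+\mu+3-2j}$, and this exponent has real part greater than $1$.

Hence $Y_j=\mathcal I(Y_j'')$, where $\mathcal I$ denotes integrating twice from $0$. Solving downwards in $j$ gives

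$$U_k=-\sum_{l=k}^K\mathcal I^{\,l-k+1}(\gamma R_l),\qquad V_1=-c_*\sum_{k=1}^K\mathcal I^kU_k=c_*\sum_{l=0}^Kl\,\mathcal I^{\,l+1}(\gamma R_l).$$

Also

$$\mathcal I^{\,l+1}(\gamma R_l)=\ell(Z_*)\,\lambda(l)\,q_{\mu-2l}\,\frac{x_n^{z+\mu+1}}{\Gamma(z+\mu+2)}.$$

Since $U_0=V_1=0$, Lemma 6 with $p(i)=\lambda((\mu-i)/2)$ gives $\ell(Z_*)=0$. Then all $Y_j$ vanish, so $Z_*=0$.

*Step 2: conclusion.*

The Hautus detectability criterion [TSH, Ch. 3] states the following. If $\ker\mathsf C$ contains no eigenvector of $\mathsf A$ with eigenvalue in $\{\operatorname{Re}\ge\sigma\}$, then some matrix $\mathsf A'=\mathsf A+\mathsf H\mathsf C$ has its spectrum in $\{\operatorname{Re}<\sigma\}$. We take $\sigma=-3/4$, so $|\tau^{\mathsf A'}|\le C\tau^{-3/4}$ for $\tau\ge1$. Since $\mathsf CZ=0$, we may replace $\mathsf A$ by $\mathsf A'$ in the equation.

Convolve $Z$ in $x'$ with a Schwartz function $\psi$ whose Fourier transform has compact support. (Omit this if $n=1$.) By Bernstein's inequality, $\sup_{x'}|\Delta_{x'}(Z*\psi)|\le C_\psi\sup_{x'}|Z*\psi|$.

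Apply Duhamel's formula from $x_n=\delta$. For fixed $x_n$ the initial term is $O(\delta^{3/4-1/2})$, which tends to $0$ with $\delta$. So the bounded function $f(x_n)=x_n^{1/2}\sup_{x'}|Z*\psi|$ satisfies

$$f(x_n)\le C_\psi\int_0^{x_n}(\xi/x_n)^{1/4}\,\xi f(\xi)\,d\xi.$$

Gronwall's lemma gives $f=0$. Since $\psi$ is arbitrary, $Z=0$. ∎

## 4. Vanishing to infinite order

We return to the solution of (2).

**Proposition 8.** In Case II, for every $\beta\in\{-\frac12,\frac12,\frac32,\dots\}$ there is a neighbourhood of $0$ in which, on $D$,

$$|\gamma|\le Cr^\beta, \tag{13}$$

$$|\partial_t^kW|+r|\nabla\partial_t^kW|+r^2|\Delta\partial_t^kW|\le C_kr^{\beta+2}\qquad(k\ge0), \tag{14}$$

locally uniformly in $t\in I$.

*Proof.* Estimate (13) is trivial for $\beta=-\frac12$. Assume it for some $\beta$. We prove (14) for $\beta$ and (13) for $\beta+1$.

*Step 1: consequences of (13).*

Let $y\in\Sigma$ be near $0$. Then $\gamma=O(|x-y|^\beta)$ and $\tilde v_k=O(|x-y|^{\mu-2k})$, uniformly in $y$. The set $G$ contains a truncated open cone with vertex $y$. So for a function $g$ vanishing on $G$, the polynomial in Fact B is zero. If $g$ and $\Delta g$ are bounded, we obtain, for $\sigma\in\frac12+\mathbb Z$,

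$$\Delta g=O(|x-y|^{\sigma-2})\quad\Longrightarrow\quad g=O(|x-y|^\sigma).$$

By (2), $|\Delta\partial_t^kW|\le C_k(|\partial_t^{k+1}W|+|\partial_t^kW|+|\gamma|)$. Induction on $\sigma\le\beta+2$, for all $k$ simultaneously, gives $\partial_t^kW=O(|x-y|^{\beta+2})$. Taking $y=(x',h(x'))$ and using the interior gradient estimate on $B(x,r/2)$, we obtain (14).

Similarly, $Y_j=O(|x-y|^{\sigma-2j})$ for all $j$ and all $\sigma\le\beta+\mu+4$ in $\frac12+\mathbb Z$. To pass from $\sigma-1$ to $\sigma$, use (9) and downward induction on $j$, starting from the trivial range $2j>\sigma$. With the gradient estimate, this shows that

$$m(x):=r^{1/2}\sum_{j=2}^{K+1}r^{2j-4-\mu}\big(|Y_j|+r|\nabla Y_j|\big)$$

is bounded in $D$ near $0$.

Put $\alpha=\beta+\frac32$. Since $2K-\mu\ge-1$, (14) gives

$$r^{1/2}\,r^{2j-4-\mu}\big(|Y_j|+r|\nabla Y_j|\big)\le C_jr^\alpha\qquad(j\ge K+2). \tag{15}$$

Hence, by (10),

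$$r^{1/2}|\gamma|\le C(m+r^\alpha). \tag{16}$$

It remains to prove $m\le Cr^\alpha$. If $\mu=1$, the sum defining $m$ is empty. So assume $\mu\ge2$.

*Step 2: blow-up.*

We claim that for each $\varepsilon>0$ there is a large $L$ such that, for all $x\in D$ with $|x|<L^{-2}$,

$$m(x)\le\varepsilon\sup\big\{m(x^*):x^*\in D,\ |x^*-x|\le Lr(x),\ r(x^*)\le2r(x)\big\}+Lr(x)^\alpha. \tag{17}$$

Otherwise (17) fails, for each large integer $L=\nu$, at some point $x^\nu$. Put $r_\nu=r(x^\nu)$, $m_\nu=m(x^\nu)$ and $y^\nu=x^\nu-r_\nu e_n\in\Sigma$. Then $m_\nu>\nu r_\nu^\alpha$. Define

$$Y_j^\nu(\xi)=m_\nu^{-1}r_\nu^{2j-7/2-\mu}\,Y_j(y^\nu+r_\nu\xi),\qquad\gamma^\nu(\xi)=m_\nu^{-1}r_\nu^{1/2}\,\gamma(y^\nu+r_\nu\xi).$$

By Lemma 5, uniformly on compact subsets of the strip $0<\xi_n<2$,

$$r(y^\nu+r_\nu\xi)/r_\nu\to\xi_n,\qquad r_\nu^{2k-\mu}\,\tilde v_k(y^\nu+r_\nu\xi)\to R_k(\xi_n).$$

On each such subset, the failure of (17) gives $m(y^\nu+r_\nu\xi)\le m_\nu/\varepsilon$ for large $\nu$. So $Y_2^\nu,\dots,Y_{K+1}^\nu$ are bounded there. By (16), $\gamma^\nu$ is bounded there, and by (15), $Y^\nu_{K+2}\to0$.

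In the rescaled equations (9), the terms containing $a,b,d$ carry a factor $r_\nu^2$ or $r_\nu^4$. By interior elliptic estimates, along a subsequence the $Y_j^\nu$ converge in $C^1_{\rm loc}$ and $\gamma^\nu$ converges locally weak-$*$.

The limit solves (12) with $c_*=c(0)$ and satisfies $|Z|\le C\varepsilon^{-1}\xi_n^{-1/2}$. It also satisfies $\sum_{j=2}^{K+1}(|Y_j|+|\nabla Y_j|)(e_n)=1$. This contradicts Lemma 7 and proves (17).

*Step 3: iteration.*

Take $\varepsilon=2^{-\alpha-1}$. For $x\in D$ close to $0$, let $k$ be the largest integer with $L2^kr(x)\le L^{-2}/2$. We may apply (17) $k$ times, because the points involved stay within distance $L2^kr(x)$ of $x$. This gives

$$m(x)\le\varepsilon^k\sup m+Lr(x)^\alpha\sum_{i\ge0}(\varepsilon2^\alpha)^i\le Cr(x)^\alpha.\qquad∎$$

## 5. Crossing the interface

In Case I put $\rho\equiv1$. In Case II we use a regularised distance. Fix a small $\delta>0$, depending only on $n$, and extend $h$ from a small ball to a $\delta$-Lipschitz function. Let $H(x',\tau)$ be its mollification at scale $\tau$. Then $|H-h|\le\delta\tau$ and $|\nabla^kH|\le C_k\delta\tau^{1-k}$ for $k\ge1$. Define $\rho>0$ on $D$ by $x_n=\rho+H(x',\rho)$. Implicit differentiation gives

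$$r/2\le\rho\le2r,\qquad|\nabla\rho-e_n|\le C\delta,\qquad|\nabla^k\rho|\le C_k\delta\rho^{1-k}\quad(k\ge2).$$

In both cases set

$$\phi=-x_n+5x_n^2-|x'|^2,\qquad\|g\|_N=\|\rho^{-N}e^{s\phi}g\|_{L^2(D)}.$$

Fix a small ball $B$ about $0$, of radius at most $\delta$, in which $\rho\le1$ and (10), (11) hold. By the first assertion of Lemma 5 we may also assume

$$\phi\le-|x|^2/4\qquad\text{on }B\setminus G. \tag{18}$$

**Lemma 9.** For every $\varepsilon>0$ there is $N_0$ such that, for $N,s\ge N_0$, $\tau\in\mathbb R$ and $g\in C_c^\infty(D\cap B)$,

$$\|g\|_{N+2}+\|\nabla g\|_{N+1}+s\|g\|_N\le\varepsilon\|(\Delta-\mathrm i\tau)g\|_N.$$

*Proof.* In Case I the norms do not depend on $N$, and we set $N=0$ in the following definitions. Put

$$\Phi=s\phi-N\log\rho,\qquad p=s+N/\rho,\qquad q=10s+N/\rho^2.$$

Then $|\nabla\Phi+pe_n|\le C\delta p$. In operator norm,

$$|\Phi''-q\,e_n\otimes e_n|\le2s+C\delta N\rho^{-2}\le q/5.$$

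For small $\delta$ it follows that

$$\Phi''\ge-\tfrac14q,\qquad\Phi''(\nabla\Phi,\nabla\Phi)\ge\tfrac34q|\nabla\Phi|^2,\qquad|\Delta^2\Phi|+|\Delta q|\le Cq^2.$$

Let $f=e^\Phi g$. Then $e^\Phi(\Delta-\mathrm i\tau)g=Sf+Af$, where $S=\Delta+|\nabla\Phi|^2$ is symmetric and $A=-2\nabla\Phi\cdot\nabla-\Delta\Phi-\mathrm i\tau$ is antisymmetric. Integration by parts gives

$$\begin{aligned}2\operatorname{Re}(Sf,Af)&=\int4\Phi''(\nabla f,\nabla\bar f)+\big(4\Phi''(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|f|^2\\&\ge\int-q|\nabla f|^2+(3q|\nabla\Phi|^2-Cq^2)|f|^2.\end{aligned}$$

It also gives

$$\|Sf\|^2\ge-2\operatorname{Re}(Sf,qf)-\|qf\|^2\ge\int2q|\nabla f|^2-(2q|\nabla\Phi|^2+Cq^2)|f|^2.$$

Add these inequalities and use $p^2\ge N_0q/10$. For large $N_0$ we obtain

$$\int e^{2\Phi}\big(q|\nabla g|^2+qp^2|g|^2\big)\le C\|(\Delta-\mathrm i\tau)g\|_N^2,$$

with $C$ independent of $N,s,\tau$. In both cases $q\ge N_0\rho^{-2}$ and $qp^2\ge N_0(\rho^{-2}+s)^2/10$. The lemma follows. ∎

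By approximation, Lemma 9 holds for $g\in H^2_{\rm loc}(D\cap B)$ vanishing near $\partial B$, provided in Case II that $|g|+\rho|\nabla g|+\rho^2|\Delta g|\le C\rho^{N+2}$. Indeed, cutting off at $\rho\sim\epsilon$ produces an error $O(\rho^N)$ on a set whose measure tends to $0$.

By the Fourier transform in $t$, the lemma also holds for $\partial_t-\Delta$ and functions compactly supported in time, with the norms $[g]_N=(\int\|g(\cdot,t)\|_N^2\,dt)^{1/2}$.

### Proof of Theorem 1

Fix $J=\mu+3$ and a cutoff $\theta\in C_c^\infty(I)$ equal to $1$ near $0$. We then make three choices, in this order.

1. A small $\varepsilon>0$.
2. A number $N\ge N_0(\varepsilon)+2J+2$.
3. A cutoff $\chi\in C_c^\infty(B)$, equal to $1$ near $0$. In Case II its support lies in a neighbourhood where Proposition 8 holds with some $\beta\ge N$.

All norms below are then finite, and Lemma 9 applies. The constants $C$ below come only from (2), (10), (11) and $\theta$. They do not depend on $\varepsilon,N,\chi$ or $s$.

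Write $\mathcal R$ for any quantity that is $O(e^{-\kappa s})$ as $s\to\infty$ for some $\kappa>0$, with the other choices fixed. By (18), every term containing a derivative of $\chi$ is of this kind. Put $N'=N-4-\mu$ and

$$n_*=\|\chi\gamma\|_{N'},\qquad n_j=\|\chi Y_j\|_{N-2j}+\|\nabla(\chi Y_j)\|_{N-2j-1}.$$

By (10),

$$n_*\le C(n_2+n_3)+\mathcal R. \tag{19}$$

By (11) and Lemma 9 with exponent $N-2j-2$,

$$n_j\le C\varepsilon\big(\|\chi Y_{j+1}\|_{N-2j-2}+n_j+n_{j-1}+n_*\big)+\mathcal R\qquad(2\le j\le J). \tag{20}$$

Here $n_1=0$. For $j<J$, the first norm on the right is at most $n_{j+1}$.

For $j=J$ we use the parabolic estimate. Put $\zeta_k=\chi\theta e^{-st^2}\partial_t^kW$ for $k\le J+2$. Terms containing $\theta'$ are of type $\mathcal R$, by (18) and the factor $e^{-st^2}$. So (2) gives

$$s[\zeta_k]_{N'}\le\varepsilon[(\partial_t-\Delta)\zeta_k]_{N'}\le C\varepsilon\big(s[\zeta_k]_{N'}+n_*\big)+\mathcal R.$$

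For small $\varepsilon$ this yields $s[\zeta_k]_{N'}\le n_*+\mathcal R$. Up to a term containing $\theta'$, we have $\partial_t\zeta_k=\zeta_{k+1}-2st\zeta_k$. Integrating over $t<0$ gives $\|\chi W_k\|_{N'}\le Cn_*+\mathcal R$ for $k\le J+1$. Since $N-2J-2\le N'$ and $\rho\le1$,

$$\|\chi Y_{J+1}\|_{N-2J-2}\le Cn_*+\mathcal R.$$

Now sum (20) over $j$ and use (19). For small $\varepsilon$ we obtain $\sum_{j=2}^Jn_j\le\mathcal R$. Hence $n_*=O(e^{-\kappa s})$ for some $\kappa>0$. Letting $s\to\infty$ shows that $\gamma=0$ a.e. on the part of $D$ where $\chi=1$ and $\phi>-\kappa/2$.

Thus $\gamma=0$ a.e. in a ball $B'$ about $0$. In $B'\times I$, $W$ solves a homogeneous system and vanishes on $(B'\cap G)\times I$. Fact A and a chain of balls give $W=0$ in $B'\times I$. So $0\in G$, which contradicts $0\in\Sigma$. ∎

## 6. Proof of Theorem 2

Now $U=u-\tilde u$ solves $\partial_tU=\Delta U+qU+\gamma\tilde u$, with $\gamma=q-\tilde q$. Repeat §§2–5 with $W=U$, $X_j=\tilde u_j$ and $Y_j=U_{j-1}$. Replace $\tilde v$ by $\tilde u$, and delete $V$ and its equation.

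In Lemma 4 we now have $P_k^y=\Delta^kP_0^y$. Hence Case I is $\tilde u_0(0)\ne0$, and in Case II $\lambda$ is a nonzero constant. Inequality (10) and the formula $\gamma=\ell(Z)$ follow from $U_1=\gamma\tilde u_0$ and its model version $U_1=\gamma R_0$.

The only other change is in Step 1 of Lemma 7. There we have only the condition $U_0=0$, so we need $\Lambda(1)\ne0$ for $\operatorname{Re}z>0$.

Write $A_\mu=\Lambda(1)$, now for any $\mu\ge0$. Induction gives

$$A_\mu+A_{\mu-1}=\sum_{i=0}^\mu q_i=\frac{\Gamma(z+\mu+1)}{z\,\mu!}\qquad(\mu\ge1).$$

Therefore $T_\mu=z\,\mu!\,A_\mu/\Gamma(z+\mu+2)$ satisfies

$$T_0=\frac1{z+1},\qquad(z+\mu+1)T_\mu=1-\mu T_{\mu-1}.$$

Differentiating $y^{z+1}(2y-1)^\mu$ shows that $\int_0^1y^z(2y-1)^\mu\,dy$ satisfies the same recursion, so it equals $T_\mu$. Consequently

$$|\mu T_{\mu-1}|<\mu\int_0^1|2y-1|^{\mu-1}dy=1,$$

and the recursion gives $T_\mu\ne0$. ∎

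## 7. Proof of Theorem 3

We use the Carleman estimate of [CGR, Theorem 2.3], whose proof does not use the form of the source term. Let $I_\tau=(-\tau,\tau)$ and $\varphi=(\tau^2-t^2)^{-1}$. There is a weight $\eta=\eta_*(x)\varphi(t)$, with $\eta_*\in C^2(\overline\Omega)$ positive, for which the following holds. If $(y,z)\in H^{2,1}(\Omega\times I_\tau)^2$ has zero Dirichlet data and solves (2) with $F$ in place of $\gamma\tilde v$, then for $s\ge s_0$,

$$\iint e^{-2s\eta}\big(s\varphi|\nabla(y,z)|^2+s^3\varphi^3|(y,z)|^2\big)\le C\iint e^{-2s\eta}F^2+C_s\|z\|^2_{L^2(\omega\times I_\tau)}. \tag{21}$$

The constants depend on the coefficients only through $M$ and $c_0$.

Fix $\tau$ with $I_{3\tau}\Subset I$. Apply (21) to $W$ on $I_{3\tau}$ with $s$ fixed. Then apply parabolic regularity, with time cutoffs, successively to $W,\partial_tW,\partial_t^2W$. This gives

$$\sum_{k\le2}\|\partial_t^kW\|_{H^{2,1}(\Omega\times I_\tau)}\le C(\|\gamma\|+\mathcal D_0). \tag{22}$$

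Interpolating in time between $L^2$ and $H^3$, we get for every $\varepsilon>0$

$$\mathcal D_2:=\|V\|_{H^2(I_\tau;L^2(\omega))}\le\varepsilon\|\gamma\|+C_\varepsilon\mathcal D_0. \tag{23}$$

**Lemma 10.** Assume (S). If $f\in L^\infty(\Omega)$ and $f\tilde v_0=g+e$ with $g\in H^1$ and $e\in L^2$, then for $0<\delta\le1$,

$$\|f\|\le C\big(\|g\|_{H^1}+\delta^{-1}\|e\|+\delta^{1/2}\|f\|_\infty\big).$$

*Proof.* It suffices to treat small $\delta$. Away from the zeros of $\tilde v_0$ the estimate is clear. Near a zero, (S) provides $C^1$ coordinates in which $\tilde v_0=x_1$ and $\Omega$ is a cube or one of the half-cubes $\{\pm x_1>0\}$, $\{x_2>0\}$. By Fubini's theorem we need only consider $xf=g+e$ on an interval $(0,l)$. There

$$\delta^{1/2}|g(0)|\le\|g\|_{L^2(0,\delta)}+\delta\|g'\|\le\delta^{3/2}\|f\|_\infty+\|e\|+\delta\|g'\|.$$

Hardy's inequality, applied to $g-g(0)$, gives

$$\|f\|_{L^2(\delta,l)}\le2\|g'\|+\delta^{-1/2}|g(0)|+\delta^{-1}\|e\|.$$

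Finally $\|f\|_{L^2(0,\delta)}\le\delta^{1/2}\|f\|_\infty$. These three inequalities prove the lemma. ∎

**Proof of (a).** Put $y=\partial_tU$, $f=e^{-s\eta(\cdot,0)}\gamma$ and $g=e^{-s\eta(\cdot,0)}U_1$. By (2),

$$f\tilde v_0=g-e^{-s\eta(\cdot,0)}E. \tag{24}$$

Apply (21) to $\partial_tW$ and $\partial_t^2W$. Since $\eta(x,t)\ge\eta(x,0)+t^2/C$, both right-hand sides are at most $Cs^{-1/2}\|f\|^2+C_s\mathcal D_2^2$. Using $|\partial_t(\varphi^{-1}e^{-2s\eta})|\le Cs\varphi e^{-2s\eta}$, we obtain

$$\begin{aligned}\|g\|_{H^1}^2&\le C\int_{-\tau}^0\!\int_\Omega\partial_t\big[\varphi^{-1}e^{-2s\eta}(|\nabla y|^2+s^2y^2)\big]\\&\le C\iint e^{-2s\eta}\big[s\varphi(|\nabla y|^2+s^2y^2)+|\nabla\partial_ty|^2+s^2|\partial_ty|^2\big]\\&\le Cs^{-1/2}\|f\|^2+C_s\mathcal D_2^2 .\end{aligned}$$

Apply Lemma 10 to (24). Fix $s$ large enough to absorb the term $Cs^{-1/4}\|f\|$, and then use (23). The result is

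$$\|\gamma\|\le C\big(\mathcal D_0+\delta^{-1}\|E\|+\delta^{1/2}\big)\qquad(0<\delta\le1).$$

If $\|E\|\le1$, optimising in $\delta$ gives the Hölder estimate. If $\|E\|>1$, that estimate follows from $|\gamma|\le2M$.

If $E\in H^1$, treat the whole right side of (24) as the $H^1$ term in Lemma 10 and let $\delta\to0$. This gives the Lipschitz estimate. Under (4), use $\|f\|\le C\|f\tilde v_0\|$ instead of Lemma 10. ∎

**Proof of (b).** By (S), the set $A_\delta=\{x\in\Omega:|\tilde v_0|<\delta\}$ has measure comparable to $\delta$ for small $\delta$. Put

$$\gamma^\nu=(M-\|\tilde b\|_\infty)\,\mathbf 1_{A_\delta}\sin(\nu x_1),\qquad b^\nu=\tilde b+\gamma^\nu.$$

Let $W^\nu$ solve the corresponding system (2) with zero Dirichlet data and zero value at $t=\inf I$.

By energy estimates, $W^\nu$ and $\partial_tW^\nu$ are bounded in $L^2(I;H_0^1)\cap H^1(I;H^{-1})$. They are therefore precompact in $L^2(\Omega\times I)$. Since $\gamma^\nu\to0$ weak-$*$, every limit solves a homogeneous system with zero data. Hence $W^\nu$ and $\partial_tW^\nu$ tend to $0$ in $L^2(\Omega\times I)$.

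By (22) and compactness, $W_0^\nu$ and $W_1^\nu$ also tend to $0$ in $L^2(\Omega)$. Then (2) gives $\|\Delta U_0^\nu+\gamma^\nu\tilde v_0\|\to0$. For large $\nu$ we conclude that

$$\mathcal D\le C\delta^{3/2},\qquad\|\gamma^\nu\|\ge C^{-1}\delta^{1/2},$$

with $C$ independent of $\delta$. Now let $\delta\to0$. ∎

**Proof of (c).** Suppose the estimate fails for some $\varepsilon$. After dividing by $\|\gamma\|_\infty$, we obtain solutions $(W^\nu,\gamma^\nu)$ of (2), with coefficients $|b^\nu|\le M$, such that

$$\|\gamma^\nu\|_\infty=1,\qquad\|\gamma^\nu\|_{H^{-1}}\ge\varepsilon,\qquad\|V^\nu\|_{L^2(\omega\times I)}+\|W_0^\nu\|\to0.$$

Along a subsequence, $b^\nu$ and $\gamma^\nu$ converge weak-$*$. By (22), we may also assume that $W^\nu$ converges in $C(\overline{I_\tau};L^2)$. The limit solves (2) with $W_0=0$ and $V=0$ on $\omega\times I_\tau$. By the last sentence of Theorem 1, the limit of $\gamma^\nu$ is $0$. Since $L^2(\Omega)$ embeds compactly in $H^{-1}(\Omega)$, we get $\|\gamma^\nu\|_{H^{-1}}\to0$, a contradiction. ∎
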